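\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rinf}{\R_{\infty}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dgm}{Dgm}
\DeclareMathOperator{\rank}{rank}

\title{The isometry theorem by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Persistence module, barcode, interleaving distance, bottleneck distance}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the bottleneck distance between two finite barcodes equals the interleaving distance between their persistence modules. An interleaving lets us describe both barcodes by pairs of filtrations of a single vector space. A dimension count shows that perturbing one filtration of a pair moves only the deaths. By symmetry, perturbing the other moves only the births. The proof uses no matrix reduction, marriage theorem, interpolation or decomposition theorem, and it does not distinguish long bars from short ones.
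\end{abstract}

\maketitle

\section{Introduction}

Persistence modules can be compared algebraically, by interleaving them, or combinatorially, by matching their barcodes. The central result of Bubenik and Scott on diagrams of vector spaces \cite[Theorem 4.16]{bs} says that the two comparisons agree. The map $\chi$ that sends a finite barcode to the direct sum of its interval modules satisfies
\[
  d(\chi(B),\chi(B')) = d_B(B,B'),
\]
where $d$ is the interleaving distance and $d_B$ is the bottleneck distance. This is the theorem that we reprove.

\subsection{Motivation}

The stability theorems of \cite{bs} bound interleaving distances, and the equality above is what turns them into statements about barcodes. Its difficult half is the inequality $d_B \leq d$, known as algebraic stability, in which a bijection must be extracted from linear maps. Our aim is to obtain this bijection in such a way that its quality is evident from its definition.

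\subsection{Prior work}

Cohen-Steiner, Edelsbrunner and Harer \cite{cseh} proved stability for the persistence diagrams of tame functions. Chazal, Cohen-Steiner, Glisse, Guibas and Oudot \cite{ccggo} introduced interleavings and proved algebraic stability. Both arguments, like the later one in \cite{csgo}, interpolate between the two objects and assemble local matchings along the way.

Bubenik and Scott quote $d_B \leq d$ from \cite{ccggo}. They deduce the reverse inequality from their theorem that interleavings form an abelian category. The reverse inequality was also proved, in greater generality, by Lesnick \cite{lesnick} and in \cite{csgo}.

Three later proofs of algebraic stability are more direct. Bauer and Lesnick \cite{bl} factor an interleaving morphism through its image, decompose the image into intervals, and study the matchings induced by monomorphisms and epimorphisms. Bjerkevik \cite{bjerkevik} verifies Hall's condition by a rank estimate, and then merges two matchings, each covering the long bars on one side. Most recently, Moy \cite{moy} represents morphisms by classes of matrices, reduces the matrix of an interleaving morphism, and shows that the pivots give the required matching.

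\subsection{Our contributions}

In Section~\ref{sec:filtrations}, we attach a persistence diagram to any two filtrations $F$ and $G$ of a finite-dimensional vector space, using the numbers $\dim(F(s)\cap G(t))$. With $F$ fixed, each death is the time at which $G$ first meets a certain fixed set (Lemma~\ref{lem:count}). So perturbing $G$ by $\eps$ moves each death by at most $\eps$ and moves no birth. Intersection is symmetric, so the same is true with the roles exchanged. Stability follows from the two steps
\[
  (F,G) \rightsquigarrow (F,G') \rightsquigarrow (F',G').
\]

In Section~\ref{sec:modules}, we turn an interleaving into two such pairs (Proposition~\ref{prop:common}) and deduce the isometry (Theorem~\ref{thm:main}). The field is arbitrary, and the intervals may be open, closed, half-open or unbounded. We obtain the sharp form of the theorem, due to Bauer and Lesnick, in which an $\eps$-interleaving gives a matching with the same $\eps$. The proof relies only on elementary linear algebra.

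\subsection{Comparison with other recent work}

The closest proofs are those of \cite{bl} and \cite{moy}. Moving one kind of endpoint at a time is an idea of Bauer and Lesnick. Their intermediate object is a module, whose barcode is supplied by a decomposition theorem, and bars can vanish on the way to it. Ours is a pair of filtrations that need not be nested. Its diagram is given by a formula and always has the same number of points, so there are no vanishing bars to account for.

The proofs of Moy and Bjerkevik must describe the morphisms between interval modules and how their matrices compose. They must then produce a matching that keeps both endpoints close and covers the long bars on both sides. Here we never compute a morphism between interval modules, and the interleaving identities enter only through equation~\eqref{eq:commute}. The matching is a bijection from the outset, and all the endpoint estimates are instances of one observation: if a subspace meets a set, so does any larger subspace. One could compute the diagrams of Section~\ref{sec:filtrations} by matrix reduction, but the proof has no need to.

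The other ingredients also have precedents. The count in Lemma~\ref{lem:count} is the classical description of the position of a subspace relative to a flag, familiar from Schubert cells \cite{fulton}. Describing a persistence diagram by counts in quadrants goes back to \cite{cseh}. Proposition~\ref{prop:common} is a form of Lesnick's construction of compatible presentations of interleaved modules \cite{lesnick}. Stability has previously been approached by perturbing a filtration or grading of one fixed object, with an interpolation to finish the argument \cite{csem,uz,bjl}. What we add is the replacement of that interpolation by the two steps above.

\section{Background}
\label{sec:background}

In this section we recall the two distances, as defined in \cite{bs}, and fix a notation that treats all kinds of endpoint alike. Vector spaces are finite-dimensional over a field $\F$.

\subsection{Interleavings}

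A \emph{persistence module} is a functor $M$ from $(\R,\leq)$ to vector spaces. For $\eps\geq 0$, an \emph{$\eps$-interleaving} of $M$ and $N$ consists of maps $\varphi_t: M(t)\to N(t+\eps)$ and $\psi_t: N(t)\to M(t+\eps)$, natural in $t$, with
\[
  \psi_{t+\eps}\varphi_t = M(t\leq t+2\eps), \qquad
  \varphi_{t+\eps}\psi_t = N(t\leq t+2\eps).
\]
Composing with structure maps turns it into an $\eps'$-interleaving for any $\eps'\geq\eps$. The \emph{interleaving distance} $d(M,N)\in[0,\infty]$ is the infimum of the $\eps$ for which an $\eps$-interleaving exists.

\subsection{Barcodes}

For an interval $I\subseteq\R$, the module $\chi_I$ is $\F$ on $I$ and $0$ elsewhere, with identity maps within $I$. A \emph{finite barcode} $B$ is a finite multiset of intervals, and $\chi(B)=\bigoplus_{I\in B}\chi_I$. Write $B_{B'}$ for $B$ together with $|B'|$ copies of the empty interval. The \emph{bottleneck distance} is
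\[
  d_B(B,B') = \inf_f \sup_{I\in B_{B'}} d(\chi_I,\chi_{f(I)}),
\]
where $f$ runs over the bijections $B_{B'}\to B'_B$.

\subsection{Rays}

Let $\Rinf=\R\cup\{\infty\}$, with $\infty\pm\eps=\infty$. A \emph{ray} is a nonempty upward closed subset $X$ of $\Rinf$, and $\one_X$ is its real-valued indicator function. Rays are totally ordered by inclusion. Every interval $I\subseteq\R$ has the form $X\setminus Y$ for rays $X\supseteq Y$, which record its birth and its death. Indeed, if $I\neq\emptyset$, let $X$ be the upward closure of $I$ and let $Y=X\setminus I$. If $I=\emptyset$, take any $X=Y$.

Call two rays $X$ and $X'$ \emph{$\eps$-close} if $X+\eps\subseteq X'$ and $X'+\eps\subseteq X$.

\begin{lemma}\label{lem:intervals}
Let $X\supseteq Y$ and $X'\supseteq Y'$ be rays. If $X,X'$ are $\eps$-close and $Y,Y'$ are $\eps$-close, then $\chi_{X\setminus Y}$ and $\chi_{X'\setminus Y'}$ are $\eps$-interleaved.
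\end{lemma}

\begin{proof}
Let $L_X(t)\subseteq\F$ be $\F$ if $t\in X$ and $0$ otherwise, so that $\chi_{X\setminus Y}=L_X/L_Y$. By hypothesis, the identity of $\F$ induces maps $L_X(t)/L_Y(t)\to L_{X'}(t+\eps)/L_{Y'}(t+\eps)$, and likewise with the two pairs exchanged. The structure maps are also induced by the identity, so all the required diagrams commute.
\end{proof}

\section{Pairs of filtrations}
\label{sec:filtrations}

In this section we define the persistence diagram of two filtrations of a vector space $V$ and show that it is stable. Neither filtration is assumed to contain the other.

\begin{definition}
A \emph{filtration} of $V$ is a nondecreasing family of subspaces $F(t)$, $t\in\Rinf$, with $F(\infty)=V$. Two filtrations $F$ and $F'$ are \emph{$\eps$-close} if $F(t)\subseteq F'(t+\eps)$ and $F'(t)\subseteq F(t+\eps)$ for all $t$.
\end{definition}

\begin{lemma}\label{lem:count}
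For filtrations $F$ and $G$ of $V$, there is a unique finite multiset $\Dgm(F,G)$ of pairs of rays such that
\begin{equation}\label{eq:count}
  \dim\bigl(F(s)\cap G(t)\bigr) = \sum_{(X,Y)\in\Dgm(F,G)} \one_X(s)\one_Y(t)
  \qquad\text{for all } s,t\in\Rinf.
\end{equation}
\end{lemma}

\begin{proof}
Refine the chain of subspaces $F(s)$ to a flag $0=V_0\subset V_1\subset\dots\subset V_r=V$ with $\dim V_i=i$. For $1\leq i\leq r$, define the rays
\begin{equation}\label{eq:rays}
  X_i=\{s \mid V_i\subseteq F(s)\}, \qquad
  Y_i=\{t \mid G(t)\text{ meets } V_i\setminus V_{i-1}\}.
\end{equation}
Since $V_{i-1}$ is a hyperplane in $V_i$,
\[
  \dim(V_i\cap G(t))-\dim(V_{i-1}\cap G(t))=\one_{Y_i}(t).
\]
Summing over the $i$ with $V_i\subseteq F(s)$ shows that the pairs $(X_i,Y_i)$ satisfy \eqref{eq:count}.

The rays form a chain of nonempty sets, so the functions $\one_X$ are linearly independent. Applying this in each variable, so are the products $\one_X(s)\one_Y(t)$. This gives uniqueness.
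\end{proof}

\begin{proposition}[Stability for pairs of filtrations]\label{prop:stability}
Let $F,F'$ be $\eps$-close filtrations of $V$, and let $G,G'$ be $\eps$-close filtrations of $V$. Then there is a bijection $\Dgm(F,G)\to\Dgm(F',G')$ that replaces each of the two rays in every pair by an $\eps$-close ray.
\end{proposition}

\begin{proof}
Compute $\Dgm(F,G)$ and $\Dgm(F,G')$ by \eqref{eq:rays}, using the same flag. We obtain pairs $(X_i,Y_i)$ and $(X_i,Y_i')$. If $G(t)$ meets $V_i\setminus V_{i-1}$ then so does $G'(t+\eps)$, and likewise with $G$ and $G'$ exchanged. So $Y_i$ and $Y_i'$ are $\eps$-close. We thus have a bijection $\Dgm(F,G)\to\Dgm(F,G')$ that keeps the first ray and replaces the second by an $\eps$-close ray.

By uniqueness in Lemma~\ref{lem:count}, exchanging the two filtrations exchanges the two rays in each pair. So the same argument gives a bijection $\Dgm(F,G')\to\Dgm(F',G')$ that keeps the second ray and replaces the first by an $\eps$-close ray. Compose the two bijections.
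\end{proof}

\section{Persistence modules of finite type}
\label{sec:modules}

In this section we place two interleaved modules in the setting of Section~\ref{sec:filtrations} by letting each borrow the generators of the other. The redundant generators supply exactly the empty intervals in the definition of $d_B$. We end with the isometry theorem.

\subsection{From interleavings to filtrations}

Write two finite barcodes as $B=\{X_i\setminus Y_i\}_{i=1}^m$ and $B'=\{X_j'\setminus Y_j'\}_{j=1}^n$, with rays $X_i\supseteq Y_i$ and $X_j'\supseteq Y_j'$.

\begin{proposition}\label{prop:common}
Suppose that $M=\chi(B)$ and $N=\chi(B')$ are $\eps$-interleaved. Then $\F^m\oplus\F^n$ has $\eps$-close filtrations $F,F'$ and $\eps$-close filtrations $G,G'$ such that
\begin{align*}
  \Dgm(F,G) &= \{(X_i,Y_i)\}_{i=1}^m \sqcup \{(X_j'+\eps,X_j'+\eps)\}_{j=1}^n,\\
  \Dgm(F',G') &= \{(X_j',Y_j')\}_{j=1}^n \sqcup \{(X_i+\eps,X_i+\eps)\}_{i=1}^m.
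\end{align*}
\end{proposition}

\begin{proof}
Let $(\varphi,\psi)$ be the interleaving, and extend it to $\Rinf$ by setting $M(\infty)=N(\infty)=0$. Let $P(t)\subseteq\F^m$ be spanned by the standard basis vectors $e_i$ with $t\in X_i$. Discarding the coordinates with $t\in Y_i$ gives a surjection $p_t:P(t)\to M(t)$, natural in $t$. Define $Q(t)\subseteq\F^n$ and $q_t:Q(t)\to N(t)$ in the same way from $B'$. Set
\begin{align*}
  F(t)&=P(t)\oplus Q(t-\eps), & \pi_t(x,y)&=p_tx+\psi_{t-\eps}q_{t-\eps}y,\\
  F'(t)&=P(t-\eps)\oplus Q(t), & \pi'_t(x,y)&=\varphi_{t-\eps}p_{t-\eps}x+q_ty.
\end{align*}
Then $F$ and $F'$ are $\eps$-close filtrations. The maps $\pi_t:F(t)\to M(t)$ and $\pi'_t:F'(t)\to N(t)$ are surjective and natural in $t$. By naturality, $G(t)=\ker\pi_t$ and $G'(t)=\ker\pi'_t$ are filtrations. For $(x,y)\in F(t)$ we have
\begin{equation}\label{eq:commute}
  \varphi_t\pi_t(x,y)=\varphi_tp_tx+N(t-\eps\leq t+\eps)\,q_{t-\eps}y
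  =\varphi_tp_tx+q_{t+\eps}y=\pi'_{t+\eps}(x,y).
\end{equation}
Hence $G(t)\subseteq G'(t+\eps)$. By symmetry, $G$ and $G'$ are $\eps$-close.

For $s\leq t$, the space $F(s)\cap G(t)$ is the kernel of $M(s\leq t)\pi_s$. The rank of $M(s\leq t)$ is the number of $i$ with $s\in X_i$ and $t\notin Y_i$. Since $\pi_s$ is surjective,
\begin{align*}
  \dim\bigl(F(s)\cap G(t)\bigr)
  &=\bigl(\dim P(s)-\rank M(s\leq t)\bigr)+\dim Q(s-\eps)\\
  &=\sum_{i=1}^m\one_{X_i}(s)\one_{Y_i}(t)+\sum_{j=1}^n\one_{X_j'+\eps}(s)\one_{X_j'+\eps}(t).
\end{align*}
For $s>t$, the first and last expressions are unchanged when $s$ is replaced by $t$, because $G(t)\subseteq F(t)$ and $Y_i\subseteq X_i$. So they agree for all $s$ and $t$, which identifies $\Dgm(F,G)$. The formula for $\Dgm(F',G')$ follows by symmetry.
\end{proof}

\subsection{Bottleneck distance}

\begin{theorem}[Isometry theorem for finite barcodes]\label{thm:main}
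Let $B$ and $B'$ be finite barcodes and let $\eps\geq0$. Then $\chi(B)$ and $\chi(B')$ are $\eps$-interleaved if and only if there is a bijection $f:B_{B'}\to B'_B$ such that $\chi_I$ and $\chi_{f(I)}$ are $\eps$-interleaved for every $I$. Consequently,
\[
  d(\chi(B),\chi(B'))=d_B(B,B').
\]
\end{theorem}

\begin{proof}
Suppose that $\chi(B)$ and $\chi(B')$ are $\eps$-interleaved. The rule $(X,Y)\mapsto X\setminus Y$ turns the two multisets of Proposition~\ref{prop:common} into $B_{B'}$ and $B'_B$. So Proposition~\ref{prop:stability} gives a bijection $f:B_{B'}\to B'_B$, which has the required property by Lemma~\ref{lem:intervals}. Conversely, given $f$, the direct sum of the interleavings of the pairs $\chi_I,\chi_{f(I)}$ is an $\eps$-interleaving of $\chi(B)$ and $\chi(B')$, since $\chi_\emptyset=0$.

The first implication gives $d_B(B,B')\leq d(\chi(B),\chi(B'))$. If $\eps>d_B(B,B')$, then some bijection $f$ has $d(\chi_I,\chi_{f(I)})<\eps$ for all $I$. Each of these pairs is $\eps$-interleaved, so the second implication gives $d(\chi(B),\chi(B'))\leq\eps$. This proves the reverse inequality.
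\end{proof}

Taking $\eps=0$ shows that $\chi(B)$ determines the nonempty intervals of $B$, so we also recover the injectivity of $\chi$. The proof gives the usual endpoint estimates as well. Corresponding endpoints of matched bars are within $\eps$ of each other. A bar matched to an empty interval has both endpoints within $\eps$ of a single point, and so has length at most $2\eps$.

The following example shows why Section~\ref{sec:filtrations} allows filtrations that are not nested.

\begin{example}
Let $B$ have no bars, let $B'=\{[0,1)\}$, and take the zero interleaving with $\eps=2$. Abbreviate the ray $[a,\infty]$ to $a$. The two steps of Proposition~\ref{prop:stability} are
\[
  (2,2)\mapsto(2,1)\mapsto(0,1).
\]
The middle point lies below the diagonal, so it is not a bar of any module. The argument treats it like every other point.
\end{example}

\section{Future work}

Like \cite[Theorem 4.16]{bs}, our theorem concerns finite barcodes. The isometry is known to hold for all q-tame modules \cite{csgo,bl}, and that statement can be deduced from the finite case by approximation \cite{moy}. It would be interesting to know whether a version of Lemma~\ref{lem:count} for infinite flags reaches it directly.

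\end{document}
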